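\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{O(k^{-\infty})}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Asymptotics for fidelity of semiclassical states attached to submanifolds in K\"ahler quantization}
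\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the semiclassical behaviour of the fidelity of two mixed states obtained by averaging coherent projectors over submanifolds of a closed quantizable K\"ahler manifold. Firstly, for two transverse Lagrangian submanifolds, we show that the fidelity has a complete asymptotic expansion and we compute its leading term; this proves a conjecture of Le Floch. Secondly, for two intersecting submanifolds of any dimensions, with no assumption on the way they meet, we show that the square root of the fidelity is equivalent to an explicit integral. We end with examples, one of which shows that the conjectured remainder can fail for non-Lagrangian submanifolds.
\end{abstract}

\section{Introduction}

\subsection{Mixed states attached to submanifolds}

Let $(M,\omega,J)$ be a closed connected K\"ahler manifold of real dimension $2n$, with a prequantum line bundle $L$, and let $\Hil_k=H^0(M,L^k)$. To a closed submanifold $\Sigma$ with a smooth positive probability density $\sigma$, Le Floch \cite{LF} attaches the state
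\[ \rho_k(\Sigma,\sigma)=\int_\Sigma P_k^x\,\sigma(x), \]
where $P_k^x$ is the coherent projector at $x$. We are interested in the fidelity \cite{Uhl,Joz} of two such states $\rho_{k,i}=\rho_k(\Sigma_i,\sigma_i)$, namely
\[ F_k=\big\|\sqrt{\rho_{k,1}}\sqrt{\rho_{k,2}}\big\|_1^2, \]
where $\|\cdot\|_1$ is the trace norm, in the limit $k\to+\infty$.

The main theorem of \cite{LF} concerns transverse Lagrangian submanifolds. It gives the asymptotics of the sub-fidelity and the super-fidelity of \cite{Mis}, which bound $F_k$ from below and from above, and so places $F_k$ between a multiple of $k^{-n}$ and $1-ck^{-n/2}$. For two great circles of the sphere, the upper bound is improved there to $O(k^{-1+\delta})$ for all $\delta>0$. Conjecture~1 of \cite{LF} predicts that, for all transverse Lagrangian submanifolds,
\begin{equation}\label{eq:conj}
F_k=\Big(\frac{2\pi}{k}\Big)^n\widetilde C+O(k^{-n-1}),
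\end{equation}
for an unspecified constant $\widetilde C$, at least as large as the corresponding constant for the sub-fidelity. To our knowledge this has remained open, even for great circles.

Two other works are close to ours. When $\Sigma_1=\Sigma_2=M$, Charles and Polterovich \cite[Section 2.3]{CP} showed that $\sqrt{F_k}=\int_M\sqrt{\sigma_1\sigma_2}+O(k^{-1/2})$. In Bargmann space, P\'erez-Esteva and Uribe \cite{PU} obtained Szeg\H{o} limit theorems, Schatten norm asymptotics and the limit of the trace distance for operators carried by a single isotropic or coisotropic submanifold.

\subsection{Main results}

Let $\mu_i$ be the Riemannian volume of $\Sigma_i$, and write $\sigma_i=f_i\mu_i$. Our first result settles the conjecture, identifies the constant, and continues the expansion to all orders.

\begin{thmA}
Let $\Sigma_1,\Sigma_2$ be Lagrangian and intersect transversally at $m_1,\dots,m_s$, $s\geq1$. Let $\theta_1(m_\nu),\dots,\theta_n(m_\nu)$ be the principal angles between their tangent spaces at $m_\nu$. There are real numbers $\widetilde C_j$ such that, for every $N$,
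\[ F_k=\Big(\frac{2\pi}{k}\Big)^n\Big(\sum_{j<N}\widetilde C_jk^{-j}+O(k^{-N})\Big), \]
and
\[ \widetilde C_0=\Bigg(\sum_{\nu=1}^s\sqrt{f_1(m_\nu)f_2(m_\nu)}\,\prod_{\ell=1}^n\frac{\sqrt{1+\sqrt{1+\sin^2\theta_\ell(m_\nu)}}}{\sin\theta_\ell(m_\nu)}\Bigg)^2. \]
\end{thmA}

The comparison of $\widetilde C_0$ with the sub-fidelity constant follows at once, since the sub-fidelity is at most $F_k$. Our second result removes all the geometric assumptions. It involves an explicit bounded function $\kappa(x,y)\geq1$ of the tangent spaces $T_x\Sigma_1$ and $T_y\Sigma_2$, given in Definition~\ref{dfn:kappa}.

\begin{thmB}
Let $\Sigma_1,\Sigma_2$ be any two closed submanifolds with non-empty intersection, and let $d=\dim\Sigma_1+\dim\Sigma_2$. Then
\[ \sqrt{F_k}\sim\Big(\frac{k}{8\pi}\Big)^{d/4}\int_{\Sigma_1}\int_{\Sigma_2}\kappa(x,y)\,e^{-k\dist(x,y)^2/4}\sqrt{f_1(x)f_2(y)}\;d\mu_2(y)\,d\mu_1(x), \]
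with relative error $O(k^{-1/5}\log^3k)$.
\end{thmB}

Slightly more general statements are Theorems~\ref{thm:exp} and~\ref{thm:gen}. Theorem B gives a closed formula for the leading term for all clean intersections (Corollary~\ref{cor:clean}), and it also covers tangencies (Section~\ref{sect:tangent}).

\begin{rmk}
We do not claim that the exponent $1/5$ is optimal; for $\Sigma_1=\Sigma_2=M$ the remainder in \cite{CP} is better. The coefficients $\widetilde C_j$, $j\geq1$, are determined by the recursion of Lemma~\ref{lm:root}, but we do not compute them.
\end{rmk}

\subsection{Structure of the article}

In Section~\ref{sect:prelim}, we express $\sqrt{F_k}$ as the trace norm of the Bergman kernel restricted to $\Sigma_1\times\Sigma_2$, and we give the trace norm of the Gaussian kernels which serve as local models. Section~\ref{sect:lag} proves Theorem A by constructing a formal square root in an algebra of band matrices. Section~\ref{sect:gen}, which is independent of it, proves Theorem B by a two-sided localization of the trace norm. Examples are treated in Section~\ref{sect:ex}. The appendices contain some standard trace norm estimates and the Gaussian computation.

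\section{Preliminaries and notation}\label{sect:prelim}

\subsection{The setting}\label{sect:setting}

The Chern connection of $L$ has curvature $-i\omega$. The K\"ahler metric is $g=\omega(\cdot,J\cdot)$, with distance $\dist$ and volume $\mu_M$. The submanifolds $\Sigma_i$ are compact, embedded and without boundary. We set $d_i=\dim\Sigma_i\geq1$ and $d=d_1+d_2$. The integer $k$ is always assumed large, and $c$ denotes positive constants independent of $k$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, and we use the same letter for an operator and its kernel.

Recall that $\dim\Hil_k=O(k^n)$. We use the following description of the Bergman kernel, due to Charles \cite{Cha1}; see also \cite[Theorem 1.1, Remark 1.2 and Section 2.2]{Cha2} and \cite{SZ}. One has
\begin{equation}\label{eq:bergman}
\Pi_k(x,y)=\Big(\frac{k}{2\pi}\Big)^nS^k(x,y)\,a(x,y,k)+\negl.
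\end{equation}
Here $a(\cdot,k)\sim\sum_{\ell\geq0}k^{-\ell}a_\ell$ in the $C^\infty$ topology, $a_0(x,x)=1$, and all derivatives of the remainder are uniformly $\negl$. The smooth section $S$ of $L\boxtimes\bar L$ satisfies $S(x,x)=1$ and $|S(x,y)|<1$ for $x\neq y$. Its Taylor expansion is as follows. Use geodesic normal coordinates $X\in T_wM$ centred at a point $w$, and trivialize $L$ by radial parallel transport. Then $S=e^\Psi$ near $(w,w)$, where
\begin{equation}\label{eq:phase}
\Psi(X,Y)=Q(X,Y)+O(|X|^3+|Y|^3),\qquad Q(X,Y)=-\tfrac14|X-Y|^2-\tfrac i2\,\omega_w(X,Y).
\end{equation}
By compactness, the derivatives of $\Psi$ are bounded uniformly in $w$, and $|S(x,y)|\leq e^{-c\dist(x,y)^2}$ on $M\times M$.

Let $B$ be a sufficiently small ball centred at $w$, and let $x_i\in\Sigma_i\cap B$. In the same coordinates, $\Sigma_i\cap B$ lies in a graph
\begin{equation}\label{eq:graph}
\gamma_i(u)=X_i(u)+\beta_i(u),\qquad u\in\R^{d_i}.
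\end{equation}
The map $X_i$ is an affine isometry onto the affine tangent space of $\Sigma_i$ at $x_i=X_i(0)$. The map $\beta_i$ is normal to this space and vanishes to second order at $0$. It is defined on a ball of fixed radius, with derivatives bounded uniformly in $w$ and $x_i$.

\subsection{Fidelity as a trace norm}

Let $K_k:L^2(\Sigma_2,L^k;\mu_2)\to L^2(\Sigma_1,L^k;\mu_1)$ be the operator with kernel
\[ K_k(x,y)=\sqrt{f_1(x)f_2(y)}\;\frac{\Pi_k(x,y)}{\sqrt{\Pi_k(x,x)\Pi_k(y,y)}}. \]
The next lemma is a form of Uhlmann's description of fidelity by purifications \cite{Uhl}. The factorization through a restriction map is also the starting point of \cite{PU}.

\begin{lm}\label{lm:K}
We have $\sqrt{F_k}=\|K_k\|_1$, and $K_k$ has rank $O(k^n)$.
\end{lm}

\begin{proof}
Define $A_i:\Hil_k\to L^2(\Sigma_i,L^k;\mu_i)$ by $(A_i\psi)(x)=\sqrt{f_i(x)/\Pi_k(x,x)}\,\psi(x)$. Since $\langle P_k^x\psi,\psi\rangle=|\psi(x)|^2/\Pi_k(x,x)$, we have $\rho_{k,i}=A_i^*A_i$. Hence $A_i=U_i\sqrt{\rho_{k,i}}$, with $U_i$ isometric on the range of $\sqrt{\rho_{k,i}}$. It remains to note that $K_k=A_1A_2^*=U_1\sqrt{\rho_{k,1}}\sqrt{\rho_{k,2}}\,U_2^*$.
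\end{proof}

By \eqref{eq:bergman},
\begin{equation}\label{eq:K}
K_k(x,y)=\sqrt{f_1(x)f_2(y)}\,S^k(x,y)\,b(x,y,k)+\mathcal R_k(x,y),
\end{equation}
where $b(\cdot,k)\sim\sum k^{-\ell}b_\ell$ in $C^\infty$, $b_0(x,x)=1$, and $\mathcal R_k$ is $\negl$ with all its derivatives. In particular,
\begin{equation}\label{eq:decay}
K_k(x,y)=O\big(e^{-ck\dist(x,y)^2}\big)+\negl.
\end{equation}
We shall need three standard facts, proved in Appendix~\ref{app:trace}.

\begin{lm}\label{lm:trace}
\begin{enumerate}
\item[(i)] An operator $L^2(\Sigma_2,L^k)\to L^2(\Sigma_1,L^k)$ of rank $O(k^n)$ whose kernel is uniformly $\negl$ has trace norm $\negl$.
\item[(ii)] We have $\|\mathcal R_k\|_1=\negl$.
\item[(iii)] Let $T:L^2(\R^{d_2})\to L^2(\R^{d_1})$ be trace class, with kernel supported in $[-\tau,\tau]^d$. Let $\mathfrak m$ be a smooth function with $|\partial^\alpha\mathfrak m|\leq\delta\tau^{-|\alpha|}$ on $[-2\tau,2\tau]^d$ for $|\alpha|\leq d+1$. Then the operator with kernel $\mathfrak m(u,v)T(u,v)$ has trace norm at most $c\,\delta\|T\|_1$, where $c$ depends only on $d$.
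\end{enumerate}
\end{lm}

\subsection{Principal angles and the function $\kappa$}

Let $E_1,E_2\subset T_xM$ be subspaces of dimensions $d_1,d_2$, with orthonormal bases $(e_p)$, $(e'_q)$. Let $C(E_1,E_2)$ be the $d_1\times d_2$ matrix with entries $g(e_p,e_q')-i\omega(e_p,e_q')$. Its real and imaginary parts have norm at most $1$. The singular values of its real part are the cosines of the principal angles $\theta_\ell\in[0,\pi/2]$ between $E_1$ and $E_2$.

\begin{dfn}\label{dfn:kappa}
For a complex $d_1\times d_2$ matrix $C$, set $C_\phi=\cos\phi\,\re C+i\im C$ and
\[ \kappa(C)=\exp\Bigg(\frac1{8\pi}\int_0^{2\pi}\log\det\Big(I+\frac{C_\phi C_\phi^*}{\sin^2\phi}\Big)\,d\phi\Bigg)\geq1. \]
Let $x\in\Sigma_1$ and $y\in\Sigma_2$. If $\dist(x,y)$ is less than half the injectivity radius, we set $\kappa(x,y)=\kappa(C(T_x\Sigma_1,E))$, where $E$ is the parallel transport of $T_y\Sigma_2$ along the minimizing geodesic from $y$ to $x$. Otherwise we set $\kappa(x,y)=1$.
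\end{dfn}

Since $\kappa(O_1CO_2)=\kappa(C)$ for real orthogonal matrices $O_1,O_2$, the choice of bases does not matter. We will use the classical integral
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}\log(a^2-b^2\cos^2\phi)\,d\phi=2\log\frac{a+\sqrt{a^2-b^2}}2,\qquad 0\leq b\leq a,\ a>0.
\end{equation}
In particular, the mean of $\log\sin^2\phi$ is $-2\log2$.

\begin{lm}\label{lm:holder}
We have $|\log\kappa(C)-\log\kappa(C')|\leq c\|C-C'\|^{1/2}$. Moreover, for $t\geq1$, $0\leq\log\kappa(C)-\log\kappa(C/t)\leq\frac{d_1}2\log t$.
\end{lm}

\begin{proof}
The integrand is the sum of the numbers $\log(1+s^2/\sin^2\phi)$, where $s$ runs over the singular values of $C_\phi$. These singular values are Lipschitz functions of $C$, uniformly in $\phi$. For $a,b\geq0$,
\[ |\log(1+a^2)-\log(1+b^2)|\leq2\log(1+|a-b|)\leq2|a-b|^{1/2}. \]
Since $|\sin\phi|^{-1/2}$ is integrable, the first claim follows. The second one follows from $0\leq\log(1+a^2)-\log(1+a^2/t^2)\leq2\log t$.
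\end{proof}

\begin{lm}\label{lm:lag}
If $E_1,E_2$ are Lagrangian, then $C=C(E_1,E_2)$ is unitary and
\[ \kappa(C)=\prod_{\ell=1}^n\sqrt{1+\sqrt{1+\sin^2\theta_\ell}}. \]
\end{lm}

\begin{proof}
An orthonormal basis of a Lagrangian subspace is a unitary basis for the Hermitian form $g-i\omega$, so $C$ is unitary. The matrix $C^\top C$ is symmetric and unitary, so its real and imaginary parts are commuting real symmetric matrices. Thus $C^\top C=O_2^\top\Delta^2O_2$, with $O_2$ real orthogonal and $\Delta=\mathrm{diag}(e^{i\vartheta_\ell})$. The unitary matrix $O_1=CO_2^\top\Delta^{-1}$ satisfies $O_1^\top O_1=I$, hence it is real. So $C=O_1\Delta O_2$, and $|\cos\vartheta_\ell|=\cos\theta_\ell$ after reordering. Therefore
\[ \det(\sin^2\phi\,I+C_\phi C_\phi^*)=\prod_{\ell=1}^n\big(1+\sin^2\theta_\ell-\sin^2\theta_\ell\cos^2\phi\big), \]
and we conclude with \eqref{eq:mean}.
\end{proof}

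\subsection{Gaussian kernels}

The function $\kappa$ compares the trace norm of a Gaussian kernel with its $L^1$ norm. The following proposition is proved in Appendix~\ref{app:gauss}. The reduction to symplectic eigenvalues used there is the one behind the known formulas for the fidelity of Gaussian states \cite{PS,MM,BBP}. What we need is an expression that remains under control when the Gaussian degenerates.

\begin{prop}\label{prop:gauss}
Let $k,t_1,t_2>0$, let $C$ be a complex $d_1\times d_2$ matrix with $\|\re C\|^2<t_1t_2$, and let $l$ be a complex affine function on $\R^d$. Let $T:L^2(\R^{d_2})\to L^2(\R^{d_1})$ have kernel
\[ T(u,v)=\exp\Big(-\frac k4\big(t_1|u|^2+t_2|v|^2-2u^\top Cv\big)+l(u,v)\Big). \]
\begin{enumerate}
\item[(i)] We have
\[ \|T\|_1=\Big(\frac k{8\pi}\Big)^{d/4}t_1^{d_1/4}t_2^{d_2/4}\;\kappa\Big(\frac C{\sqrt{t_1t_2}}\Big)\iint|T(u,v)|\,du\,dv. \]
\item[(ii)] Assume that $l=0$ and that $C$ is square and invertible. Then $(TT^*)^{1/2}$ has an orthonormal basis of eigenvectors $(\varphi_\alpha)_{\alpha\in\N^{d_1}}$ which is the image of the Hermite basis under a metaplectic operator. The eigenvalues are $s_0q^\alpha$, for some $s_0>0$ and $q\in(0,1)^{d_1}$.
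\end{enumerate}
\end{prop}

Recall that a metaplectic operator is unitary, preserves the Schwartz space, and conjugates each of the operators $u_p,\partial_{u_p}$ into a linear combination of these operators \cite[Chapter 4]{Fol}.

\section{Fidelity for two Lagrangian states}\label{sect:lag}

The Lagrangian assumption will only be used through the invertibility of $C(E_1,E_2)$. We therefore prove the following statement, which implies Theorem A by Lemma~\ref{lm:lag}.

\begin{thm}\label{thm:exp}
Assume that $d_1=d_2$ and that $\Sigma_1\cap\Sigma_2=\{m_1,\dots,m_s\}$, $s\geq1$. Assume that for each $\nu$ we have $T_{m_\nu}\Sigma_1\cap T_{m_\nu}\Sigma_2=\{0\}$, and that $C_\nu=C(T_{m_\nu}\Sigma_1,T_{m_\nu}\Sigma_2)$ is invertible. Then there are real numbers $c_j$ such that, for every $N$,
\[ \sqrt{F_k}=\Big(\frac{2\pi}k\Big)^{d/4}\Big(\sum_{j<N}c_jk^{-j}+O(k^{-N})\Big),\qquad c_0=\sum_{\nu=1}^s\frac{\kappa(C_\nu)\sqrt{f_1(m_\nu)f_2(m_\nu)}}{\prod_\ell\sin\theta_\ell(m_\nu)}. \]
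\end{thm}

After rescaling, $K_k$ is a perturbation of a Gaussian operator. The singular values of the latter accumulate at zero, where the square root is not smooth, so ordinary perturbation theory does not apply. We will see, however, that the perturbation is multiplicative, and this makes the small singular values harmless. The same principle underlies relative perturbation theory for matrices, see \cite{Li}.

\subsection{Rescaling near an intersection point}

Set $h=k^{-1/2}$, and let $B_\nu$ be the ball of centre $m_\nu$ and radius $h\log k$. The tangent spaces at $m_\nu$ have no common line. Hence $\dist(x,y)\geq ch\log k$ for all $(x,y)\in\Sigma_1\times\Sigma_2$ outside $\bigcup_\nu B_\nu\times B_\nu$. By \eqref{eq:decay} and Lemma~\ref{lm:trace}(i), and since the balls are disjoint,
\begin{equation}\label{eq:blocks}
\|K_k\|_1=\sum_{\nu=1}^s\|\one_{B_\nu}K_k\one_{B_\nu}\|_1+\negl.
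\end{equation}

Fix $\nu$, write $C=C_\nu$, and use \eqref{eq:graph} with $w=x_1=x_2=m_\nu$. The sets $\Omega_i=\{u:\gamma_i(hu)\in B_\nu\}$ lie between the balls of radii $\frac12\log k$ and $\log k$ centred at $0$. The changes of variables $x=\gamma_1(hu)$ and $y=\gamma_2(hv)$ give
\begin{equation}\label{eq:rescale}
\|\one_{B_\nu}K_k\one_{B_\nu}\|_1=h^{d/2}\|T_h\|_1,
\end{equation}
where $T_h$ is an operator on $L^2(\R^{d_1})$ of rank $O(k^n)$. By \eqref{eq:K}, its kernel vanishes outside $\Omega_1\times\Omega_2$, and on this set
\[ T_h(u,v)=\exp\big(h^{-2}\Phi(hu,hv)\big)\,\tilde b(hu,hv,k)+O(h^\infty). \]
Here $\Phi(u,v)=\Psi(\gamma_1(u),\gamma_2(v))$. The amplitude $\tilde b$ is the product of $b$, $\sqrt{f_1f_2}$ and the square roots of the Jacobians. It has an expansion $\sum h^{2\ell}\tilde b_\ell$ in $C^\infty$, with $\tilde b_0(0,0)=\sqrt{f_1(m_\nu)f_2(m_\nu)}$. By \eqref{eq:phase}, $\Phi$ agrees up to cubic terms with the exponent of
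\[ T(u,v)=\exp\big(-\tfrac14|u|^2-\tfrac14|v|^2+\tfrac12u^\top Cv\big). \]
This is a Schwartz function, because $\|\re C\|<1$. Define polynomials $p_j(u,v)$ by the formal Taylor expansion
\[ \exp\big(h^{-2}\Phi(hu,hv)\big)\sum_{\ell\geq0} h^{2\ell}\tilde b_\ell(hu,hv)=T(u,v)\sum_{j\geq0}h^jp_j(u,v). \]
Then $p_0=\sqrt{f_1(m_\nu)f_2(m_\nu)}$. The left-hand side is invariant under $(h,u,v)\mapsto(-h,-u,-v)$, so $p_j$ has the parity of $j$. We write $T_j$ for the operator with kernel $p_jT$, and we set
\[ W_j=\sum_{a+b=j}T_aT_b^*. \]

\begin{lm}\label{lm:taylor}
For every $N\geq1$, $T_hT_h^*=\sum_{j<N}h^jW_j+O(h^{N-1})$ in operator norm.
\end{lm}

\begin{proof}
On $\Omega_1\times\Omega_2$, the difference of $h^{-2}\Phi(hu,hv)$ and the exponent of $T$ is $O(h\log^3k)$. Taylor's formula thus gives, on this set,
\[ \Big|T_h-\sum_{j<N}h^jp_jT\Big|=O\big(h^N\log^{3N}k\big)\,|T|+O(h^\infty). \]
On the complement, $|(u,v)|\geq\frac12\log k$, so each $p_jT$ has $L^2$ norm $O(h^\infty)$ there. Hence $\|T_h-\sum_{j<N}h^jT_j\|_2=O(h^{N-1})$, which implies the claim.
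\end{proof}

\subsection{A formal square root}

Let $\Lambda=W_0^{1/2}=p_0(TT^*)^{1/2}$. We identify operators with their matrices in the basis $(\varphi_\alpha)$ of Proposition~\ref{prop:gauss}(ii). Then $\Lambda$ is diagonal, with entries $\lambda_\alpha=\lambda_0q^\alpha>0$.

Let $\A_j$ be the space of matrices $(X_{\alpha\beta})$ for which there exists $m$ such that
\begin{itemize}
\item $|X_{\alpha\beta}|\leq m(1+|\alpha|)^m$ for all $\alpha,\beta$;
\item $X_{\alpha\beta}=0$ unless $|\alpha-\beta|\leq m$ and $|\alpha|+|\beta|\equiv j\pmod2$.
\end{itemize}
This space is stable under taking adjoints, and $\A_a\A_b\subset\A_{a+b}$. The ratio $\lambda_\alpha/\lambda_\beta=q^{\alpha-\beta}$ is bounded on each band $|\alpha-\beta|\leq m$. Consequently,
\begin{equation}\label{eq:conjug}
\Lambda^t\A_j\Lambda^{-t}=\A_j\qquad\text{for all }t\in\R.
\end{equation}
The entries of a matrix in $\Lambda^{1/2}\A_j\Lambda^{1/2}$ decay exponentially, so it defines a trace class operator.

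\begin{lm}\label{lm:band}
The operator $W_j$ is Hermitian and belongs to $\Lambda\A_j\Lambda$.
\end{lm}

\begin{proof}
The first claim is clear. The kernel $T$ satisfies $(2\partial_u+u)T=Cv\,T$. Since $C$ is invertible, $v_qT=\mathcal D_qT$, where $\mathcal D_q$ is a linear combination of the $u_p$ and $\partial_{u_p}$. The $\mathcal D_q$ commute with multiplication by functions of $v$, so $u^\alpha v^\beta T=u^\alpha\mathcal D^\beta T$. Thus $T_a=D_aT$, where $D_a$ is a polynomial in the $u_p,\partial_{u_p}$ whose monomials have degree congruent to $a$ modulo $2$.

In the basis $(\varphi_\alpha)$, each of the operators $u_p,\partial_{u_p}$ is a linear combination of creation and annihilation operators, so it belongs to $\A_1$. Hence $D_a\in\A_a$, and $T_aT_b^*=D_aTT^*D_b^*\in\A_a\Lambda^2\A_b$. By \eqref{eq:conjug}, this set is contained in $\Lambda\A_{a+b}\Lambda$.
\end{proof}

\begin{lm}\label{lm:root}
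There are Hermitian operators $Y_j\in\Lambda^{1/2}\A_j\Lambda^{1/2}$ such that $Y_0=\Lambda$ and $\sum_{a+b=j}Y_aY_b=W_j$ for all $j\geq0$.
\end{lm}

\begin{proof}
Suppose that $Y_0,\dots,Y_{j-1}$ have been constructed, and let $V=W_j-\sum_{0<a<j}Y_aY_{j-a}$. This operator is Hermitian. By Lemma~\ref{lm:band} and \eqref{eq:conjug}, $V=\Lambda X\Lambda$ with $X\in\A_j$. The equation $\Lambda Y_j+Y_j\Lambda=V$ has the Hermitian solution
\[ (Y_j)_{\alpha\beta}=\frac{V_{\alpha\beta}}{\lambda_\alpha+\lambda_\beta}=\sqrt{\lambda_\alpha}\,\Bigg(\frac{\sqrt{\lambda_\alpha\lambda_\beta}}{\lambda_\alpha+\lambda_\beta}X_{\alpha\beta}\Bigg)\sqrt{\lambda_\beta}. \]
The last fraction is at most $1/2$, so the matrix in parentheses belongs to $\A_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

Fix $N\geq1$. Let $P$ be the orthogonal projector onto the span of the $\varphi_\alpha$ with $|\alpha|\leq\log^2k$, and set
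\[ Y(h)=\sum_{j<N}h^jPY_jP. \]
This Hermitian operator has rank $O(k^n)$. Writing $Y_j=\Lambda^{1/2}G_j\Lambda^{1/2}$ with $G_j\in\A_j$, we get
\[ Y(h)=\Lambda^{1/2}P\Big(I+\sum_{0<j<N}h^jPG_jP\Big)P\Lambda^{1/2}. \]
Each $\|PG_jP\|$ is bounded by a power of $\log k$. Therefore $Y(h)\geq0$ for $k$ large.

The entries of $Y_j$ decay exponentially, so $\|Y_j-PY_jP\|_1=O(h^\infty)$. Lemmas~\ref{lm:taylor} and~\ref{lm:root} then give
\[ \|Y(h)^2-T_hT_h^*\|=O(h^{N-1}). \]
By the min-max principle, the ordered eigenvalues of $Y(h)^2$ and $T_hT_h^*$ differ by $O(h^{N-1})$, uniformly in their index. Their square roots differ by $O(h^{(N-1)/2})$, and only $O(k^n)=O(h^{-2n})$ of them are non-zero. (A similar passage to square roots is used in \cite[Section 2.3]{CP}.) Since $Y(h)\geq0$, we obtain
\[ \|T_h\|_1=\Tr Y(h)+O\big(h^{(N-1)/2-2n}\big)=\sum_{j<N}h^j\Tr Y_j+O\big(h^{(N-1)/2-2n}\big). \]
The integer $N$ is arbitrary, and the $Y_j$ depend neither on $N$ nor on $h$. Hence $\|T_h\|_1$ has the complete asymptotic expansion $\sum_jh^j\Tr Y_j$. For odd $j$, the diagonal of $Y_j$ vanishes by the definition of $\A_j$. So only integer powers of $h^2=k^{-1}$ appear.

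Finally, $\iint|T|=(4\pi)^{d/2}/\prod_\ell\sin\theta_\ell(m_\nu)$, and Proposition~\ref{prop:gauss}(i) yields
\[ \Tr Y_0=p_0\|T\|_1=(2\pi)^{d/4}\,\frac{\kappa(C_\nu)\sqrt{f_1(m_\nu)f_2(m_\nu)}}{\prod_\ell\sin\theta_\ell(m_\nu)}. \]
We conclude with Lemma~\ref{lm:K}, \eqref{eq:blocks} and \eqref{eq:rescale}. \qed

\section{Fidelity for two arbitrary submanifolds}\label{sect:gen}

We now make no assumption on $\Sigma_1$ and $\Sigma_2$. Integrals over $\Sigma_1\times\Sigma_2$ are taken with respect to $\mu_1\otimes\mu_2$.

\begin{thm}\label{thm:gen}
Let
\[ I_k=\Big(\frac k{8\pi}\Big)^{d/4}\iint_{\Sigma_1\times\Sigma_2}\kappa(x,y)\,e^{-k\dist(x,y)^2/4}\sqrt{f_1(x)f_2(y)}. \]
Then $\sqrt{F_k}=\big(1+O(k^{-1/5}\log^3k)\big)I_k+\negl$.
\end{thm}

If the submanifolds have a common point, the pairs $(x,y)$ within distance $k^{-1/2}$ of it give $I_k\geq ck^{-d/4}$. The term $\negl$ can then be dropped, and Theorem B follows.

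To prove the theorem, we bound $\|K_k\|_1$ from above and below by integrals of trace norms of localized operators, in the spirit of the Berezin--Lieb inequalities \cite{Lieb}. The cut-offs are Gaussian, so that Proposition~\ref{prop:gauss} applies to both bounds. We use the parameters
\[ \eps=k^{-1/5},\qquad r=(\eps k)^{-1/2}\log k=k^{-2/5}\log k,\qquad\eta=kr^3=k^{-1/5}\log^3k. \]
Note that $\eps\log^2k$, $(\eps k)^{-1}$ and $r^{1/2}$ are all $O(\eta)$.

\subsection{Localization of the trace norm}

For $w\in M$, set
\[ \chi_w(x)=\Big(\frac{\eps k}{2\pi}\Big)^{n/2}e^{-\eps k\dist(w,x)^2/4},\qquad K_w^+=\chi_w^2K_k,\qquad K_w^-=\chi_wK_k\chi_w. \]

\begin{lm}\label{lm:loc}
Uniformly in $x,y\in M$,
\begin{equation}\label{eq:overlap}
\int_M\chi_w(x)\chi_w(y)\,d\mu_M(w)=1+O\big((\eps k)^{-1}+\eps k\dist(x,y)^2\big).
\end{equation}
Moreover,
\[ (1-c\eta)\int_M\|K_w^-\|_1\,d\mu_M(w)\leq\|K_k\|_1\leq(1+c\eta)\int_M\|K_w^+\|_1\,d\mu_M(w). \]
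\end{lm}

\begin{proof}
Laplace's method gives $\Theta(x):=\int_M\chi_w(x)^2d\mu_M(w)=1+O((\eps k)^{-1})$. Along a unit speed path $z(t)$, the derivative of $\chi_w(z(t))$ is bounded by $\frac{\eps k}2\dist(w,z(t))\chi_w(z(t))$. The $L^2$ norm in $w$ of this function is $O(\sqrt{\eps k})$. Hence
\[ \int_M(\chi_w(x)-\chi_w(y))^2\,d\mu_M(w)=O\big(\eps k\dist(x,y)^2\big), \]
and expanding the square gives \eqref{eq:overlap}.

The upper bound follows from $\Theta K_k=\int_MK_w^+d\mu_M(w)$ and the triangle inequality. For the lower bound, take a singular value decomposition $K_k=\sum_js_j\langle\cdot,\psi_j\rangle\phi_j$. Then $\|K_w^-\|_1\leq\sum_js_j\|\chi_w\phi_j\|\,\|\chi_w\psi_j\|$. By the Cauchy--Schwarz inequality, $\int_M\|\chi_w\phi_j\|\,\|\chi_w\psi_j\|\,d\mu_M(w)\leq\sup\Theta$.
\end{proof}

\subsection{The terms $\|K_w^\pm\|_1$}

\begin{prop}\label{prop:local}
Uniformly in $w\in M$,
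\[ \|K_w^\pm\|_1=(1+O(\eta))\Big(\frac k{8\pi}\Big)^{d/4}\iint_{\Sigma_1\times\Sigma_2}\kappa(x,y)\,|K_w^\pm(x,y)|+\negl. \]
\end{prop}

\begin{proof}
Put $(\eps_1,\eps_2)=(2\eps,0)$ for the sign $+$, and $(\eps_1,\eps_2)=(\eps,\eps)$ for the sign $-$. All the estimates below are uniform in $w$.

\medskip\noindent\textbf{Truncation.}
Let $B$ be the ball of centre $w$ and radius $r$. The kernel of $K_w^\pm$ is $\negl$ outside $B\times B$. Indeed, for such a pair $(x,y)$, either $\dist(w,x)\geq r/2$, and then $\chi_w(x)=\negl$, or $\dist(x,y)\geq r/2$, and then \eqref{eq:decay} applies. By Lemma~\ref{lm:trace}(i) and (ii), both sides of the statement change by $\negl$ if we replace $K_w^\pm$ by $\one_BK_w^\pm\one_B$ and then discard $\mathcal R_k$ in \eqref{eq:K}. Let $\widehat K$ be the resulting operator. If $B$ misses one of the submanifolds, then $\widehat K=0$ and we are done.

\medskip\noindent\textbf{Comparison with a Gaussian kernel.}
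Otherwise, choose $x_i\in\Sigma_i\cap B$, use the parametrizations \eqref{eq:graph}, and set $\Omega_i=\gamma_i^{-1}(B)$. On $\Omega_i$ we have $|u|\leq2r$. Since $\beta_i(u)=O(|u|^2)$, we have $|X_i(u)|\geq r/2$ outside $\Omega_i$. Writing $X_1=X_1(u)$ and $X_2=X_2(v)$, define on $\R^d$
\[ T(u,v)=\Big(\frac{\eps k}{2\pi}\Big)^n\sqrt{f_1(x_1)f_2(x_2)}\;\exp\Big(kQ(X_1,X_2)-\frac k4\big(\eps_1|X_1|^2+\eps_2|X_2|^2\big)\Big). \]
This kernel has the form considered in Proposition~\ref{prop:gauss}. The parameters are $t_i=1+\eps_i$ and $C=C(E_1,E_2)$, where $E_i\subset T_wM$ is the range of the linear part of $X_i$. Let $T_\Omega=\one_{\Omega_1}T\one_{\Omega_2}$.

In the coordinates $(u,v)$, and after the unitary identification of the $L^2$ spaces, the kernel of $\widehat K$ is
\[ \mathfrak m_1(u)\,\mathfrak m(u,v)\,\mathfrak m_2(v)\,T_\Omega(u,v). \]
The factor $\mathfrak m_i$ is the product of $\sqrt{f_i/f_i(x_i)}$, the square root of the Jacobian, and $\exp(-k\eps_i(|\gamma_i|^2-|X_i|^2)/4)$. So $\mathfrak m_i=1+O(\eta)$ on $\Omega_i$. The remaining factor is
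\[ \mathfrak m=e^{k\varrho}\,b(\gamma_1,\gamma_2,k),\qquad\varrho=\Psi(\gamma_1,\gamma_2)-Q(X_1,X_2). \]
On the cube $[-4r,4r]^d$, we have $\partial^\alpha\gamma_i=O(r^{1-|\alpha|})$ and $\partial^\alpha\beta_i=O(r^{2-|\alpha|})$ for every $\alpha$. Since $Q$ is quadratic and $\Psi-Q$ vanishes to third order at the origin, $\partial^\alpha\varrho=O(r^{3-|\alpha|})$. Also, $b(\gamma_1,\gamma_2,k)-1$ is $O(r)$ and has bounded derivatives. Therefore $\partial^\alpha(\mathfrak m-1)=O(\eta r^{-|\alpha|})$ on this cube. We apply Lemma~\ref{lm:trace}(iii) to $\mathfrak m-1$, and we regard $\mathfrak m_1,\mathfrak m_2$ as multiplication operators. This gives
\begin{equation}\label{eq:compare}
\|\widehat K\|_1=(1+O(\eta))\|T_\Omega\|_1,\qquad\iint|\widehat K|=(1+O(\eta))\iint|T_\Omega|.
\end{equation}

\medskip\noindent\textbf{Removal of the truncation.}
Let $\zeta_i=e^{-\eps k|X_i|^2/32}$, and write $T=\zeta_1T'\zeta_2$. The kernel $T'$ is again of the form considered in Proposition~\ref{prop:gauss}, now with $t_i=1+\eps_i-\eps/8$, so that $t_1t_2>1$. Since $\eps_1\geq\eps$ and
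\[ |X_1-X_2|^2+\eps|X_1|^2\geq\frac\eps3\big(|X_1|^2+|X_2|^2\big), \]
we have $|T'|\leq c(\eps k)^n\exp(-\eps k(|X_1|^2+|X_2|^2)/20)$. Thus $\iint|T'|$ is bounded by a power of $k$, and so is $\|T'\|_1$, by Proposition~\ref{prop:gauss}(i). On the other hand, $\zeta_i\leq1$ everywhere, and $\zeta_i\leq e^{-\log^2k/128}$ outside $\Omega_i$. It follows that
\begin{equation}\label{eq:tails}
\|T-T_\Omega\|_1=\negl,\qquad\iint|T-T_\Omega|=\negl.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Proposition~\ref{prop:gauss}(i) and the second part of Lemma~\ref{lm:holder} give
\[ \|T\|_1=(1+O(\eps))\Big(\frac k{8\pi}\Big)^{d/4}\kappa(C)\iint|T|. \]
Let $x\in\Sigma_1\cap B$ and $y\in\Sigma_2\cap B$. In normal coordinates on $B$, the forms $g,\omega$ and the parallel transport from $y$ to $x$ differ by $O(r)$ from $g_w,\omega_w$ and the identity. The tangent spaces at $x$ and $y$ differ by $O(r)$ from $E_1$ and $E_2$. So, in suitable bases, the matrix defining $\kappa(x,y)$ is $C+O(r)$. By Lemma~\ref{lm:holder}, $\kappa(x,y)=(1+O(r^{1/2}))\kappa(C)$. Together with \eqref{eq:compare} and \eqref{eq:tails}, this proves the proposition.
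\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

We integrate the estimate of Proposition~\ref{prop:local} with respect to $w$. By \eqref{eq:decay}, the pairs with $\dist(x,y)>k^{-1/2}\log k$ contribute $\negl$. For the other pairs, \eqref{eq:overlap} gives
\[ \int_M|K_w^\pm(x,y)|\,d\mu_M(w)=(1+O(\eta))|K_k(x,y)|. \]
For these pairs, \eqref{eq:K} and \eqref{eq:phase}, with coordinates centred at $x$, also give
\[ |K_k(x,y)|=\big(1+O(k^{-1/2}\log^3k)\big)\,e^{-k\dist(x,y)^2/4}\sqrt{f_1(x)f_2(y)}+\negl. \]
The pairs with $\dist(x,y)>k^{-1/2}\log k$ contribute $\negl$ to $I_k$ as well. Hence, for both signs,
\[ \int_M\|K_w^\pm\|_1\,d\mu_M(w)=(1+O(\eta))I_k+\negl. \]
The theorem now follows from Lemmas~\ref{lm:K} and~\ref{lm:loc}. \qed

\subsection{Clean intersections}

The intersection is \emph{clean} if each component of $\Sigma_1\cap\Sigma_2$ is a submanifold whose tangent space at every point $z$ is $T_z\Sigma_1\cap T_z\Sigma_2$.

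\begin{cor}\label{cor:clean}
Assume that the intersection is clean and non-empty. Let $Z$ be the union of its components of maximal dimension $d_0$, and let $\mu_Z$ be the Riemannian volume of $Z$ (the counting measure if $d_0=0$). Then
\[ F_k=2^{-d_0}\Big(\frac{2\pi}k\Big)^{\frac d2-d_0}\Bigg(\int_Z\frac{\kappa(z,z)\sqrt{f_1(z)f_2(z)}}{\prod_{\theta_\ell(z)\neq0}\sin\theta_\ell(z)}\,d\mu_Z(z)\Bigg)^2\big(1+O(k^{-1/5}\log^3k)\big), \]
where the $\theta_\ell(z)$ are the principal angles between $T_z\Sigma_1$ and $T_z\Sigma_2$.
\end{cor}

\begin{proof}
Parametrize the pairs $(x,y)$ near the diagonal of $Z$ by $x=\exp^{\Sigma_1}_z(u)$ and $y=\exp^{\Sigma_2}_z(v)$. Here $z\in Z$, the vector $u\in T_z\Sigma_1$ is orthogonal to $T_zZ$, and $v\in T_z\Sigma_2$. Then $\dist(x,y)^2=|u-v|^2+O(|u|^3+|v|^3)$, and the measure is $(1+O(|u|+|v|))\,d\mu_Z\,du\,dv$. By cleanness, the quadratic form $|u-v|^2$ in $d-d_0$ variables is positive definite, and
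\[ \iint e^{-k|u-v|^2/4}\,du\,dv=\Big(\frac{4\pi}k\Big)^{(d-d_0)/2}\prod_{\theta_\ell(z)\neq0}\frac1{\sin\theta_\ell(z)}. \]
The amplitude in $I_k$ is H\"older continuous of exponent $1/2$ near the diagonal, so Laplace's method applies with relative error $O(k^{-1/4})$. By the same computation, the components of smaller dimension have relative size $O(k^{-1/2})$. We conclude with Theorem B.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Two great circles on the sphere}

Consider the example of \cite[Section 5]{LF}: two great circles of $\C\mathbb P^1$ with uniform densities, meeting at an angle $\alpha\in(0,\pi/2]$. There are two intersection points, and $f_1f_2=1/(2\pi^2)$. Theorem A gives
\[ F_k=\frac{4\big(1+\sqrt{1+\sin^2\alpha}\big)}{\pi k\sin^2\alpha}+O(k^{-2}). \]
On numerical grounds, it is suggested in \cite{LF} that $kF_k\sin^2\alpha$ converges to a function of $\alpha$ with values in a small interval. This is the case, and the interval is $(8/\pi,4(1+\sqrt2)/\pi]$. For $\alpha=\pi/2$, the limit of $kF_k$ is about $3.07$, whereas the sub-fidelity gives the lower bound $1.36$.

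\subsection{Two densities on the same submanifold}

Let $\Sigma_1=\Sigma_2=\Sigma$ be arbitrary. With the same basis on both sides, $C=I-i\Xi$, where $\Xi$ is real antisymmetric of norm at most $1$. So $C_\phi$ is Hermitian, with eigenvalues $\cos\phi+\xi_p$, where the $\xi_p\in[-1,1]$ do not depend on $\phi$. The logarithm of $\sin^2\phi+(\cos\phi+\xi_p)^2=|1+\xi_pe^{i\phi}|^2$ has mean zero. Hence $\kappa(z,z)=2^{d_1/2}$, and Corollary~\ref{cor:clean} gives
\[ \lim_{k\to+\infty}\sqrt{F_k}=\int_\Sigma\sqrt{\sigma_1\sigma_2}. \]
This extends the limit found in \cite{CP} for $\Sigma=M$ to every closed submanifold.

\subsection{Tangent curves on a surface}\label{sect:tangent}

Let $n=1$, and let $\Sigma_1,\Sigma_2$ be curves meeting at $m_1,\dots,m_s$. Assume that the point of $\Sigma_1$ at signed arc length $t$ from $m_\nu$ is at distance $a_\nu|t|^{p_\nu}(1+O(t))$ from $\Sigma_2$, with $a_\nu>0$ and $p_\nu\geq1$ an integer. Assume that $p=\max_\nu p_\nu\geq2$. Then
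\[ F_k\sim4\,\Gamma\Big(1+\frac1{2p}\Big)^2\Big(\frac4k\Big)^{1/p}\Bigg(\sum_{p_\nu=p}a_\nu^{-1/p}\sqrt{f_1(m_\nu)f_2(m_\nu)}\Bigg)^2. \]
Indeed, $\kappa=\sqrt2$ at a tangency, by Lemma~\ref{lm:lag}. By Laplace's method, the integration in $y$ in $I_k$ produces the factor $(4\pi/k)^{1/2}e^{-k\dist(x,\Sigma_2)^2/4}$ to leading order. The contribution of a tangency $m_\nu$ to $I_k$ is therefore equivalent to
\[ \sqrt{f_1(m_\nu)f_2(m_\nu)}\int_\R e^{-ka_\nu^2t^{2p_\nu}/4}\,dt, \]
and transverse points contribute $O(k^{-1/2})$. The formula follows from Theorem B.

\subsection{A line and a conic in the projective plane}

This last example shows that \eqref{eq:conj} can fail for transverse submanifolds of dimension $n$ which are not Lagrangian. Let $M=\C\mathbb P^2$ and $L=\mathcal O(1)$, with the Fubini--Study metric. Let $\Sigma_1$ be the line parametrized by $[1:z:0]$, and let $\Sigma_2$ be the conic parametrized by $[1:w^2:\sqrt2w]$. Equip both with the density $\pi^{-1}(1+|z|^2)^{-2}$ times the Lebesgue measure of the parameter. They meet orthogonally at $[1:0:0]$ and $[0:1:0]$, where $C_\nu=0$.

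As an operator from $L^2(\sigma_2)$ to $L^2(\sigma_1)$, and in the standard unit frame, $K_k$ has kernel
\[ \frac{(1+z\bar w^2)^k}{(1+|z|^2)^{k/2}(1+|w|^2)^k}=\sum_{j=0}^k\binom kj\frac{z^j}{(1+|z|^2)^{k/2}}\,\frac{\bar w^{2j}}{(1+|w|^2)^k}. \]
The two families of functions on the right are orthogonal families. Their squared norms are $\big((k+1)\binom kj\big)^{-1}$ and $\big((2k+1)\binom{2k}{2j}\big)^{-1}$. Hence
\[ \sqrt{F_k}=\frac1{\sqrt{(k+1)(2k+1)}}\sum_{j=0}^k\binom kj^{1/2}\binom{2k}{2j}^{-1/2}. \]
The terms $j=0,k$ are equal to $1$, and the terms $j=1,k-1$ are equal to $(2k-1)^{-1/2}$. Since $\binom{2k}{2j}\geq\binom kj^2$, the other terms add up to $O(k^{-1})$. Therefore
\[ F_k=\frac2{k^2}\Big(1+\sqrt{\frac2k}+O(k^{-1})\Big). \]
The leading term agrees with Corollary~\ref{cor:clean}, since $\kappa=1$, $f_1=1/(2\pi)$ and $f_2=1/(4\pi)$ at the intersection points. The second term shows that the invertibility of $C_\nu$ cannot be dropped from Theorem~\ref{thm:exp}.

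\appendix

\section{Standard trace norm estimates}\label{app:trace}

\begin{proof}[Proof of Lemma \ref{lm:trace}]
Item (i) follows from $\|T\|_1\leq\sqrt{\operatorname{rank}T}\,\|T\|_2$.

For (iii), fix $\zeta\in C_c^\infty((-2,2)^d)$ equal to $1$ on $[-1,1]^d$. The function $z\mapsto\zeta(z)\mathfrak m(\tau z)$ has $C^{d+1}$ norm $O(\delta)$. Its Fourier coefficients on $[-2,2]^d$ are thus $O(\delta(1+|\xi|)^{-d-1})$, $\xi\in\mathbb Z^d$, and the sum of their moduli is $O(\delta)$. Each exponential is the product of a unimodular function of $u$ and a unimodular function of $v$. Multiplying the kernel by it does not change the trace norm, and (iii) follows.

For (ii), a fixed finite partition of unity and local unit frames reduce the claim to a kernel compactly supported in a cube, whose $C^{d+1}$ norm is $\negl$. Its Fourier series is a sum of rank one operators, whose trace norms add up to $\negl$.
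\end{proof}

\section{A Gaussian computation}\label{app:gauss}

We use two classical facts. By Williamson's theorem \cite{Wil}, a positive definite quadratic form on $\R^{2m}$ can be written $\sum_j\lambda_j(x_j^2+\xi_j^2)$, with $\lambda_j>0$, in suitable linear symplectic coordinates. By Mehler's formula, for $\lambda>0$ the operator on $L^2(\R)$ with Weyl symbol $e^{-\lambda(x^2+\xi^2)}$ is diagonal in the Hermite basis, with eigenvalues $(1+\lambda)^{-1}\big(\frac{1-\lambda}{1+\lambda}\big)^a$, $a\in\N$. A linear symplectic change of variables in a Weyl symbol corresponds to conjugation by a metaplectic operator \cite[Chapter 4]{Fol}.

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
A translation in $(u,v)$ makes $\re l$ constant, and $e^{i\im l}$ is a product of unimodular functions of $u$ and of $v$. So we may assume that $l=0$. A change of variables $u=au'$, $v=bv'$ in the kernel multiplies $\|T\|_1$ by $a^{-d_1/2}b^{-d_2/2}$, and $\iint|T|$ by the square of this factor. Unitary dilations are metaplectic. We may therefore assume that $k=2$ and $t_1=t_2=1$, that is,
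\[ T(u,v)=\exp\big(-\tfrac12|u|^2-\tfrac12|v|^2+u^\top Cv\big),\qquad C=G+iH, \]
with $G,H$ real and $\|G\|<1$. Set $A=I-GG^\top$, $B=HG^\top$ and $D=I+HH^\top$. Then
\[ \iint|T|=(2\pi)^{d/2}(\det A)^{-1/2},\qquad\|T\|_2^2=\pi^{d/2}(\det A)^{-1/2}. \]
So (i) is equivalent to
\begin{equation}\label{eq:goal}
\frac{\|T\|_1^4}{\|T\|_2^4}=\frac{\kappa(C)^4}{\det A}.
\end{equation}

\medskip\noindent\textbf{The singular values.}
Integrating in $v$, we find
\[ (TT^*)\big(x+\tfrac z2,x-\tfrac z2\big)=\pi^{d_2/2}\exp\big(-x^\top Ax-\tfrac14z^\top Dz+iz^\top Bx\big). \]
Hence the Weyl symbol of $TT^*$ is a positive multiple of $\exp(-x^\top Ax-(\xi-Bx)^\top D^{-1}(\xi-Bx))$. The matrix of this positive definite quadratic form is
\[ \mathcal W=\begin{pmatrix}A+B^\top D^{-1}B&-B^\top D^{-1}\\-D^{-1}B&D^{-1}\end{pmatrix}. \]
Let $\lambda_1,\dots,\lambda_{d_1}$ be given by Williamson's theorem. Then $TT^*$ is diagonal in a metaplectic image of the Hermite basis, with eigenvalues $s_0^2\prod_j\big(\frac{1-\lambda_j}{1+\lambda_j}\big)^{\alpha_j}$ for some $s_0>0$. Since $TT^*\geq0$, we have $\lambda_j\leq1$. The eigenvalues of $(TT^*)^{1/2}$ are thus $s_0q^\alpha$, with $q_j=\big(\frac{1-\lambda_j}{1+\lambda_j}\big)^{1/2}\in[0,1)$. Summing geometric series, we get
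\begin{equation}\label{eq:ratio}
\frac{\|T\|_1^2}{\|T\|_2^2}=\prod_j\frac{1+q_j}{1-q_j}=\prod_j\frac{1+\sqrt{1-\lambda_j^2}}{\lambda_j}.
\end{equation}

\medskip\noindent\textbf{A determinant identity.}
Let $J_0=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. We compute $\det(\mathcal W+isJ_0)$ first in Williamson coordinates, and then by the Schur complement of the block $D^{-1}$. This gives
\[ \prod_j(\lambda_j^2-s^2)=(\det D)^{-1}\det\big(A+is(B-B^\top)-s^2D\big). \]
For $s=0$, we obtain $\prod_j\lambda_j^2=\det A/\det D$. Now take $s=-1/\cos\phi$ and multiply by $(-\cos^2\phi)^{d_1}$. Since
\[ D+i\cos\phi\,(B-B^\top)-\cos^2\phi\,A=\sin^2\phi\,I+C_\phi C_\phi^*, \]
we obtain
\begin{equation}\label{eq:det}
\prod_j(1-\lambda_j^2\cos^2\phi)=(\det D)^{-1}\det\big(\sin^2\phi\,I+C_\phi C_\phi^*\big).
\end{equation}
We average the logarithm of \eqref{eq:det} over $\phi$, using \eqref{eq:mean} on the left and for $\log\sin^2\phi$. The powers of $2$ cancel, and we find
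\[ \prod_j\Big(1+\sqrt{1-\lambda_j^2}\Big)^2=\frac{\kappa(C)^4}{\det D}. \]
Together with \eqref{eq:ratio} and the value of $\prod_j\lambda_j^2$, this proves \eqref{eq:goal}, hence (i).

Finally, \eqref{eq:det} at $\phi=0$ reads $\prod_j(1-\lambda_j^2)=\det(CC^*)/\det D$. If $C$ is invertible, then every $\lambda_j$ is less than $1$, so every $q_j$ is positive. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} L. Banchi, S. L. Braunstein and S. Pirandola. Quantum fidelity for arbitrary Gaussian states. \emph{Phys. Rev. Lett.} 115 (2015), 260501.

\bibitem{Cha1} L. Charles. Berezin--Toeplitz operators, a semi-classical approach. \emph{Comm. Math. Phys.} 239 (2003), 1--28.

\bibitem{Cha2} L. Charles. Quantization of compact symplectic manifolds. \emph{J. Geom. Anal.} 26 (2016), 2664--2710. Numbering as in arXiv:1409.8507.

\bibitem{CP} L. Charles and L. Polterovich. Quantum speed limit versus classical displacement energy. \emph{Ann. Henri Poincar\'e} 19 (2018), 1215--1257. Numbering as in arXiv:1609.05395.

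\bibitem{Fol} G. B. Folland. \emph{Harmonic analysis in phase space}. Princeton University Press, 1989.

\bibitem{Joz} R. Jozsa. Fidelity for mixed quantum states. \emph{J. Modern Opt.} 41 (1994), 2315--2323.

\bibitem{LF} Y. Le Floch. Bounds for fidelity of semiclassical Lagrangian states in K\"ahler quantization. arXiv:1705.01374.

\bibitem{Li} R.-C. Li. Relative perturbation bounds for the unitary polar factor. \emph{BIT} 37 (1997), 67--75.

\bibitem{Lieb} E. H. Lieb. The classical limit of quantum spin systems. \emph{Comm. Math. Phys.} 31 (1973), 327--340.

\bibitem{MM} P. Marian and T. A. Marian. Uhlmann fidelity between two-mode Gaussian states. \emph{Phys. Rev. A} 86 (2012), 022340.

\bibitem{Mis} J. A. Miszczak, Z. Pucha\l a, P. Horodecki, A. Uhlmann and K. \.Zyczkowski. Sub- and super-fidelity as bounds for quantum fidelity. \emph{Quantum Inf. Comput.} 9 (2009), 103--130.

\bibitem{PS} Gh.-S. Paraoanu and H. Scutaru. Fidelity for multimode thermal squeezed states. \emph{Phys. Rev. A} 61 (2000), 022306.

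\bibitem{PU} S. P\'erez-Esteva and A. Uribe. Szeg\"o limit theorems for singular Berezin--Toeplitz operators. arXiv:1801.00366.

\bibitem{SZ} B. Shiffman and S. Zelditch. Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds. \emph{J. Reine Angew. Math.} 544 (2002), 181--222.

\bibitem{Uhl} A. Uhlmann. The ``transition probability'' in the state space of a $*$-algebra. \emph{Rep. Math. Phys.} 9 (1976), 273--279.

\bibitem{Wil} J. Williamson. On the algebraic problem concerning the normal forms of linear dynamical systems. \emph{Amer. J. Math.} 58 (1936), 141--163.

\end{thebibliography}

\end{document}
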